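\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\HH}{\mathbb{R}^{n+1}_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BMOL}{{\rm BMO}_{\mathcal L}}
\newcommand{\CMOL}{{\rm CMO}_{\mathcal L}}
\newcommand{\HMOL}{{\rm HMO}_{\mathcal L}}
\newcommand{\HCMOL}{{\rm HCMO}_{\mathcal L}}

\begin{document}

\title[A direct proof of the CMO-Dirichlet theorem]
{A direct proof of the CMO-Dirichlet theorem for the Schr\"odinger
equation in the upper half-space}
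\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\Delta+V$ on $\Rn$, with $V$ a nonnegative reverse H\"older
potential. Song and Wu proved that the solutions of $-u_{tt}+\cL u=0$ in
$\HH$ which satisfy a vanishing Carleson condition are exactly the Poisson
integrals $e^{-t\sqrt{\cL}}f$ of functions $f\in\CMOL(\Rn)$. We give a short
proof, based on two inequalities which bound the Carleson integrals of $u$
and the mean oscillations of $f$ by averages of each other. The proof does
not assume the solution of the $\BMOL$-Dirichlet problem, which it recovers.
It uses no tent spaces, no Hardy space duality and no approximation theorem
for $\CMOL$, and it applies to $V\in{\rm RH}_q$ for every $q>n/2$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Fefferman and Stein \cite{FS} and of Fabes, Johnson and Neri
\cite{FJN}, a harmonic function $u$ on $\HH$ is the Poisson integral of a
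BMO function precisely when
$$
 \cC_u(x,r):=\Big(r^{-n}\int_0^r\!\int_{B(x,r)}|t\nabla u(y,t)|^2\,
 \frac{dy\,dt}{t}\Big)^{1/2},\qquad \nabla=(\nabla_y,\partial_t),
$$
is a bounded function of $(x,r)\in\HH$.

This article concerns the analogous problem for $\cL=-\Delta+V$ on
$L^2(\Rn)$, $n\ge3$. We always assume that $V\geq0$, that $V\not\equiv0$, and
that $V\in{\rm RH}_q$ for some $q>n/2$. The last condition means that
$V\in L^q_{\rm loc}$ and $(\fint_BV^q)^{1/q}\le C\fint_BV$ for all balls $B$,
where $\fint_Bf=f_B$ is the mean of $f$ on $B$. In terms of Shen's critical
radius \cite{Sh},
$$
 \rho(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\le1\Big\},
$$
the space $\BMOL(\Rn)$ of \cite{DGMTZ} is defined by the norm
$$
 \|f\|_{\BMOL}=\sup_{B=B(x,r):\,r<\rho(x)}\fint_B|f-f_B|
 +\sup_{B=B(x,r):\,r\ge\rho(x)}\fint_B|f|.
$$
Call $u\in W^{1,2}_{\rm loc}(\HH)$ \emph{$\mathbb L$-harmonic} if
$Vu\in L^1_{\rm loc}$ and $\partial_t^2u+\Delta_xu=Vu$ in the weak sense. Let
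$\HMOL(\HH)$ consist of the $\mathbb L$-harmonic functions with
$\|u\|_{\HMOL}:=\sup\cC_u<\infty$, and write $\cP_t=e^{-t\sqrt{\cL}}$. Duong,
Yan and Zhang \cite{DYZ} identified $\HMOL$ with the set of Poisson integrals
$\cP_tf$, $f\in\BMOL$, when $q\ge n$. Jiang and Li \cite{JL} did so when
$q\ge(n+1)/2$.

The corresponding vanishing spaces are defined through $\cC_u$ and
$$
 \omega_f(x,r):=\Big(r^{-n}\int_{B(x,r)}|f-\cP_rf|^2\,dy\Big)^{1/2}.
$$

\begin{definition}[\cite{DDSTY,SW}]
For a function $h\ge0$ on $\HH$, consider the conditions
\begin{equation}\label{limits}
 \lim_{a\to0}\ \sup_{r\le a}h(x,r)
 =\lim_{a\to\infty}\ \sup_{r\ge a}h(x,r)
 =\lim_{a\to\infty}\ \sup_{B(x,r)\subseteq B(0,a)^c}h(x,r)=0,
\end{equation}
where the suprema are over pairs $(x,r)$. The space $\CMOL(\Rn)$ consists of
those $f\in\BMOL$ for which $\omega_f$ satisfies \eqref{limits}. The space
$\HCMOL(\HH)$ consists of those $u\in\HMOL$ for which $\cC_u$ satisfies
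\eqref{limits}.
\end{definition}

Our purpose is to give a simple proof of the following theorem. For
$q\ge(n+1)/2$ it is the main result of Song and Wu \cite{SW}. The extension
to $q>n/2$ is due to Li, Li and Wu \cite{LLW}.

\begin{thmA}
Let $V\in{\rm RH}_q$ with $q>n/2$. There is a constant $C$ such that the
following hold.
\begin{itemize}
\item[(i)] Every $u\in\HCMOL(\HH)$ has the form $u(x,t)=\cP_tf(x)$ with
$f\in\CMOL(\Rn)$ and $\|f\|_{\BMOL}\le C\|u\|_{\HMOL}$.
\item[(ii)] For every $f\in\CMOL(\Rn)$, the function $u(x,t)=\cP_tf(x)$
belongs to $\HCMOL(\HH)$ and $\|u\|_{\HMOL}\le C\|f\|_{\BMOL}$.
\end{itemize}
\end{thmA}

The proof in \cite{SW} starts from the $\BMOL$ theorem of \cite{DYZ,JL} and
adds two characterizations of $\CMOL$. The first uses tent spaces and duality
with a Hardy space. The second involves five limiting conditions, and rests
on Ky's density theorem \cite{Ky} and a construction of Uchiyama type. Li, Li
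and Wu work more generally on metric measure spaces, which we do not consider.
They first establish H\"older regularity and a Liouville theorem for
$\mathbb L$-harmonic functions, then the $\BMOL$ theorem, and then treat
$\CMOL$ with the Poincar\'e inequality and Calder\'on reproducing formulas.

We instead compare the functions $\omega_f$ and $\cC_u$ directly. Let
$p_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$ be the classical Poisson kernel, and put
$\cM=L^2(\Rn,p_1\,dx)$.

\begin{thmB}
Every $u\in\HMOL(\HH)$ has the form $u(x,t)=\cP_tf(x)$ with $f\in\cM$, and
$$
 \omega_f(x,r)\le C\sum_{k\ge1}2^{-k}\,\cC_u(x,2^kr),\qquad (x,r)\in\HH .
$$
\end{thmB}

\begin{thmC}
There is $\delta>0$ such that, for every $f\in\cM$, the function
$u(x,t)=\cP_tf(x)$ is $\mathbb L$-harmonic and $\cC_u\le C\,\Omega_f$ on
$\HH$, where
$$
 \Omega_f(x,r):=\sum_{k\ge0}2^{-k\delta}
 \Big(\int_{\Rn}\omega_f(x+2^kry,\,2^kr)^2\,p_1(y)\,dy\Big)^{1/2}.
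$$
\end{thmC}

The conditions \eqref{limits} say only that $h$ tends to zero outside compact
subsets of $\HH$, which is a familiar way to view vanishing spaces (see
\cite{Pe}). So all three pass through these inequalities at once, by dominated
convergence. Taking suprema in the same inequalities gives the $\BMOL$
theorem.

The main simplification is in Theorem~C. The usual argument subtracts a mean
$f_B$ from $f$. Since $\cP_t1\ne1$, this leaves the term $f_B\nabla\cP_t1$,
which in \cite{SW} requires the second characterization of $\CMOL$ and a case
analysis of the size and position of $B$. We expand $f$ in terms of the
differences $f-\cP_{2^kr}f$, which the definition of $\CMOL$ already controls,
so that no such term appears. One interior gradient estimate
(Lemma~\ref{lem:grad}) sums the expansion. In Theorem~B, the maximum principle
replaces the Liouville theorem, and Taylor's formula in $t$ both produces the
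trace and estimates it.

The individual tools are not new. The maximum principle is used in this way
for $V=0$ in \cite{FJN}, and subharmonicity is used in \cite{DYZ,JL}. Our
Taylor formula is a truncated Calder\'on formula, and the splitting into near
and far parts goes back to \cite{FS}. Dyadic telescoping of the semigroup is
standard for BMO spaces associated with operators \cite{DY}. Bounds of the type
in Theorem~C, for derivatives in $t$ only, occur in \cite{DDSTY} and
\cite[Section~3]{SW}. Lemma~\ref{lem:grad} is modelled on the gradient
estimates of \cite{Sh}. From the theory of reverse H\"older potentials we
assume only the size estimates in Lemmas~\ref{lem:rho} and~\ref{lem:kernel}.

Section~2 states those estimates and proves the gradient bound. Theorems~B
and~C are proved in Sections~3 and~4, and Theorem~A in Section~5.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, $q$ and
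$V$, and $X\approx Y$ if also $Y\lesssim X$. Constants in $O(\cdot)$ may
depend on the function under consideration. Since ${\rm RH}_q$ grows as $q$
decreases, we assume from now on that $n/2<q<n$, and we set
$\delta=2-n/q\in(0,1)$.

\section{Preliminaries and a gradient estimate}

\subsection{The critical radius and the Poisson kernel}

\begin{lemma}[{\cite[Lemmas 1.2, 1.4, 1.8]{Sh}; see also
\cite[Section 2.1]{JL}}]\label{lem:rho}
We have $0<\rho<\infty$, and there is $N_0>0$ such that for all $x,y\in\Rn$
and $r>0$:
\begin{itemize}
\item[(i)] $\rho(y)\lesssim\rho(x)+|x-y|$, and $\rho(y)\approx\rho(x)$ if
$|x-y|\le\rho(x)$;
\item[(ii)] $r^{2-n}\int_{B(x,r)}V\lesssim(1+r/\rho(x))^{N_0}$.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Proposition 3.6]{MSTZ}}]\label{lem:kernel}
Let $\cP_t(x,y)$ be the kernel of $\cP_t$. For $m=0,1,2,\dots$ and $N\ge0$:
\begin{itemize}
\item[(i)] $|t^m\partial_t^m\cP_t(x,y)|\le
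C_{m,N}\,p_t(x-y)\,(1+t/\rho(x))^{-N}$;
\item[(ii)] $|t\partial_t\cP_t1(x)|\lesssim(t/\rho(x))^\delta$.
\end{itemize}
\end{lemma}

We often use that $p_t(x-z)\approx p_t(y-z)$ when $|x-y|\le2t$. Together with
Fubini's theorem, this gives
\begin{equation}\label{average}
 p_r*|g|^2(x)\approx\int_{\Rn}\Big(r^{-n}\int_{B(x+ry,\,r)}|g|^2\Big)\,
 p_1(y)\,dy .
\end{equation}

\subsection{The Poisson semigroup on $L^2$ and on $\cM$}

Since $V\geq 0$, we have $\|\nabla_xg\|_2\le\|\sqrt{\cL}g\|_2$. Hence the
spectral theorem gives, for $h\in L^2(\Rn)$,
\begin{equation}\label{square}
 \int_0^\infty\|t\nabla\cP_th\|_2^2\,\frac{dt}t
 \le2\int_0^\infty\|t\sqrt{\cL}\,\cP_th\|_2^2\,\frac{dt}t
 \le\frac12\|h\|_2^2 .
\end{equation}

By Lemma~\ref{lem:kernel}(i), $|t^m\partial_t^m\cP_tg|^2\lesssim p_t*|g|^2$.
Also $p_t*p_1=p_{1+t}\le(1+t)p_1$. So $t^m\partial_t^m\cP_t$ maps $\cM$
continuously into $L^\infty_{\rm loc}$, and is bounded on $\cM$ uniformly for
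bounded $t$. As $L^2$ is dense in $\cM$, it follows that $\cP_t$ is a strongly
continuous semigroup on $\cM$, smooth for $t>0$, and that
\begin{equation}\label{pde}
 \Delta_x\cP_tg=V\cP_tg-\partial_t^2\cP_tg\quad\text{in }\mathcal D'(\Rn),
 \qquad g\in\cM,\ t>0 .
\end{equation}

\subsection{The gradient estimate}

\begin{lemma}\label{lem:grad}
For $g\in\cM$, $x\in\Rn$ and $0<r\le t$,
$$
 \Big(\fint_{B(x,r)}|r\nabla\cP_tg|^2\Big)^{1/2}
 \lesssim\Big(\frac rt\Big)^{\delta}\,p_t*|g|(x).
$$
In particular $\cP_tg(x)$ belongs to $W^{1,2}_{\rm loc}(\HH)$, and by
\eqref{pde} it is $\mathbb L$-harmonic.
\end{lemma}

\begin{proof}
Put $B=B(x,t)$, $w=\cP_tg$ and $M=p_t*|g|(x)$. For $y\in2B$ and $m=0,1,2$,
Lemma~\ref{lem:kernel}(i) gives
$$
 |t^m\partial_t^mw(y)|\lesssim M\,(1+t/\rho(y))^{-N_0}.
$$
For the same $y$, the reverse H\"older inequality and Lemma~\ref{lem:rho}(ii)
give
$$
 t^2\Big(\fint_{2B}V^q\Big)^{1/q}\lesssim t^{2-n}\int_{B(y,4t)}V
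 \lesssim(1+t/\rho(y))^{N_0}.
$$
Multiplying, we get
$t^2(\fint_{2B}V^q)^{1/q}\,\|w\|_{L^\infty(2B)}\lesssim M$. By \eqref{pde},
therefore, $t^2(\fint_{2B}|\Delta_xw|^q)^{1/q}\lesssim M$. Let
$1/q^*=1/q-1/n$. The interior $W^{2,q}$ estimate for the Laplacian and
Sobolev's inequality yield
$$
 \Big(\fint_B|t\nabla_xw|^{q^*}\Big)^{1/q^*}
 \lesssim\|w\|_{L^\infty(2B)}+t^2\Big(\fint_{2B}|\Delta_xw|^q\Big)^{1/q}
 \lesssim M .
$$
We also have $|t\partial_tw|\lesssim M$ on $B$. Since $q^*>n>2$ and
$1-n/q^*=\delta$, H\"older's inequality gives
\[
 \Big(\fint_{B(x,r)}|r\nabla w|^2\Big)^{1/2}
 \le\frac rt\Big(\frac tr\Big)^{n/q^*}
 \Big(\fint_B|t\nabla w|^{q^*}\Big)^{1/q^*}
 \lesssim\Big(\frac rt\Big)^\delta M.\qedhere
\]
\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
We may assume that $\|u\|_{\HMOL}\le1$. Write $u(t)=u(\cdot,t)$ and
$F_t=t\partial_tu(\cdot,t)$.

\smallskip
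\emph{Step 1: growth of $u$.}
Kato's inequality \cite{Ka} states that
$\Delta|w|\ge{\rm Re}\,(\overline{{\rm sgn}\,w}\,\Delta w)$ in the sense of
distributions whenever $w,\Delta w\in L^1_{\rm loc}$. As $V\ge0$, it shows
that $|w|$ is subharmonic for every $\mathbb L$-harmonic $w$. The difference
quotients of $u$ in $t$ are $\mathbb L$-harmonic and converge to
$\partial_tu$ in $L^2_{\rm loc}$, so $|\partial_tu|$ is subharmonic too. The
mean value inequality on the ball of radius $t/2$ about $(y,t)$ gives, almost
everywhere,
\begin{equation}\label{mean}
 |F_t(y)|^2\lesssim t^{-n}\int_0^{2t}\!\int_{B(y,t)}|F_s(z)|^2\,
 \frac{dz\,ds}s\lesssim1 .
\end{equation}
After changing $u$ on a null set, we thus have
$|u(y,t)-u(y,s)|\lesssim|\log(t/s)|$ for all $y,t,s$.

Let $W_R=B(0,2R)\times(R/2,2R)$. By Poincar\'e's inequality,
$\fint_{W_R}|u-u_{W_R}|\lesssim\cC_u(0,2R)\le1$. The set $W_R\cap W_{2R}$
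fills a fixed proportion of both cylinders, so
$|u_{W_R}-u_{W_{2R}}|\lesssim1$. Hence $\fint_{W_R}|u|=O(\log R)$ for
$R=2,4,8,\dots$, and by subharmonicity $|u|=O(\log R)$ a.e.\ on
$B(0,R)\times(R,3R/2)$. Given $(y,t)$, take the first such $R>|y|+t$ and move
vertically. We obtain
\begin{equation}\label{growth}
 |u(y,t)|=O\big(\log(2+|y|+t+1/t)\big)\qquad\text{for a.e. $y$ and all $t>0$}.
\end{equation}

\smallskip
\emph{Step 2: the semigroup identity.}
Fix $s>0$. By \eqref{growth}, $u(s)\in\cM$, and the $\mathbb L$-harmonic
function $w(\cdot,t)=u(t+s)-\cP_tu(s)$ is $O(\log(2+|y|+t))$. The map
$t\mapsto w(\cdot,t)$ is continuous from $[0,\infty)$ to $\cM$ and vanishes at
$t=0$. Let $0\le\phi\in C_c^\infty(\Rn)$ and $v(\cdot,t)=\phi*|w(\cdot,t)|$.
Then $v$ is subharmonic, continuous up to the boundary, zero on the boundary,
and of logarithmic growth. The harmonic function
$H(y,t)=(p_t*|\cdot|^{1/2})(y)$ satisfies $H\approx(|y|+t)^{1/2}$. So the
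maximum principle on large half-balls gives $v\le\varepsilon H$ for every
$\varepsilon>0$. Thus $v=0$ for every $\phi$, that is,
\begin{equation}\label{semigroup}
 u(t+s)=\cP_tu(s),\qquad s,t>0 .
\end{equation}
In particular $u$ is smooth in $t$, and \eqref{mean} holds for a.e.\ $y$ and
all $t$.

\smallskip
\emph{Step 3: the trace and its oscillation.}
Let $\cQ_t=t\partial_t\cP_t$. Differentiating \eqref{semigroup} in $s$ and in
$t$, and then setting $s=t$, we find $t^2u''(2t)=\cQ_tF_t$. Since
$(tu'-u)'=tu''$, it follows that
\begin{equation}\label{taylor}
 u(a)-u(b)=F_a-F_b+4\int_{a/2}^{b/2}\cQ_tF_t\,\frac{dt}t,\qquad0<a<b.
\end{equation}
Fix $B=B(x,r)$ with $r\ge b$. For $k\ge1$ put
$$
 E_k(b)=\Big((2^kr)^{-n}\int_0^{2b}\!\int_{2^kB}|F_t(z)|^2\,
 \frac{dz\,dt}t\Big)^{1/2}\le\cC_u(x,2^kr).
$$
Integrating \eqref{mean} over $B$ gives
$\|F_a\|_{L^2(B)}+\|F_b\|_{L^2(B)}\lesssim r^{n/2}E_1(b)$.

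In the integral in \eqref{taylor}, split
$F_t=\chi_{2B}F_t+\chi_{(2B)^c}F_t$. The operator $\cQ_t$ is self-adjoint. So
for $\|h\|_2=1$, the Cauchy--Schwarz inequality and \eqref{square} give
$$
 \Big|\Big\langle\int_{a/2}^{b/2}\cQ_t(\chi_{2B}F_t)\,\frac{dt}t,\,
 h\Big\rangle\Big|
 \le\int_0^b\|F_t\|_{L^2(2B)}\|\cQ_th\|_2\,\frac{dt}t\lesssim r^{n/2}E_1(b).
$$
If $y\in B$ and $z\in2^kB\setminus2^{k-1}B$ with $k\ge2$, then
$|\cQ_t(y,z)|\lesssim t(2^kr)^{-n-1}$. By Cauchy--Schwarz again,
$$
 \int_0^b|\cQ_t(\chi_{(2B)^c}F_t)(y)|\,\frac{dt}t
 \lesssim\sum_{k\ge2}(2^kr)^{-n-1}\int_0^b\!\int_{2^kB}|F_t|\,dz\,dt
 \lesssim\frac br\sum_{k\ge2}2^{-k}E_k(b).
$$
Altogether,
\begin{equation}\label{cauchy}
 r^{-n/2}\|u(a)-u(b)\|_{L^2(B(x,r))}\lesssim\sum_{k\ge1}2^{-k}E_k(b),
 \qquad0<a<b\le r .
\end{equation}

The sum in \eqref{cauchy} is at most $1$, and for fixed $(x,r)$ it tends to
$0$ as $b\to0$. Take $r=1$, square, and integrate against $p_1(x)\,dx$. By
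\eqref{average} and dominated convergence, $u(a)$ is Cauchy in $\cM$ as
$a\to0$. Let $f$ be its limit. Letting $s\to0$ in \eqref{semigroup} gives
$u(t)=\cP_tf$. Taking $b=r$ and letting $a\to0$ in \eqref{cauchy} gives the
bound for $\omega_f$.
\end{proof}

\section{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:grad}, $u$ is $\mathbb L$-harmonic. Put $g_R=f-\cP_Rf$ for
$R>0$. By Cauchy--Schwarz and \eqref{average},
\begin{equation}\label{gR}
 \big(p_R*|g_R|(x)\big)^2\le p_R*|g_R|^2(x)
 \approx\int_{\Rn}\omega_f(x+Ry,R)^2\,p_1(y)\,dy .
\end{equation}
Fix $B=B(x,r)$ with $\Omega_f(x,r)<\infty$, and write
$$
 u=\cP_t(\chi_{2B}\,g_r)+\cP_t(\chi_{(2B)^c}\,g_r)+\cP_{t+r}f=:u_1+u_2+u_3 .
$$

For $u_1$, the estimates \eqref{square} and \eqref{gR} give
$$
 \cC_{u_1}(x,r)^2\le r^{-n}\int_{2B}|g_r|^2\lesssim p_r*|g_r|^2(x)
 \lesssim\Omega_f(x,r)^2 .
$$

For $u_2$, let $y\in B$ and $t\le r$. If $z\notin2B$, then
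$p_t(y-z)\lesssim(t/r)\,p_r(x-z)$. Hence Lemma~\ref{lem:grad} and \eqref{gR}
give
$$
 \Big(\fint_{B(y,t)}|t\nabla u_2(\cdot,t)|^2\Big)^{1/2}
 \lesssim\frac tr\,p_r*|g_r|(x)\lesssim\frac tr\,\Omega_f(x,r).
$$
Cover $B$ by at most $C(r/t)^n$ such balls, and integrate over $0<t<r$ against
$dt/t$. This yields $\cC_{u_2}(x,r)\lesssim\Omega_f(x,r)$.

For $u_3$, the identity $\cP_{t+R}\,g_R=\cP_{t+R}f-\cP_{t+2R}f$ leads to the
telescoping series
\begin{equation}\label{telescope}
 \cP_{t+r}f=\sum_{k\ge0}\cP_{t+2^kr}\,g_{2^kr},\qquad t\ge0 .
\end{equation}
Indeed, $p_s\le sp_1$ for $s\ge1$, so Lemma~\ref{lem:kernel}(i) with $N=2$
gives
$$
 |\cP_sf|+|\partial_s\cP_sf|\lesssim s^{-1}\rho^2\cdot(p_1*|f|),\qquad s\ge1.
$$
Thus \eqref{telescope} and its $t$-derivative converge locally uniformly, and
the series may be differentiated termwise in the space variables in the sense
of distributions. If $0\le t\le r$, then $2^kr\le t+2^kr\le2^{k+1}r$. Applying
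Lemma~\ref{lem:grad} to each term, and then \eqref{gR}, we obtain
\begin{equation}\label{top}
 \Big(\fint_B|r\nabla\cP_{t+r}f|^2\Big)^{1/2}
 \lesssim\sum_{k\ge0}2^{-k\delta}\,p_{2^kr}*|g_{2^kr}|(x)
 \lesssim\Omega_f(x,r),\qquad0\le t\le r .
\end{equation}
Squaring and integrating over $0<t<r$ against $r^{-2}t\,dt$ gives
$\cC_{u_3}(x,r)\lesssim\Omega_f(x,r)$.
\end{proof}

\section{Proof of Theorem A}

We first check that $\sup\omega_f$ is equivalent to the $\BMOL$ norm. This is
known (see \cite{DY} and \cite[Section~1]{SW}), but the estimates above give a
quick proof.

\begin{lemma}\label{lem:norm}
We have $\BMOL\subseteq\cM$, and $\|f\|_{\BMOL}\approx\sup\omega_f$ for all
$f\in\cM$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$. Suppose first that $f\in\cM$ and $\omega_f\le1$. Then
$f=g_r+\cP_rf$ with $\fint_B|g_r|\lesssim1$. By \eqref{top} with $t=0$ and
Poincar\'e's inequality, $\fint_B|\cP_rf-(\cP_rf)_B|\lesssim1$. If
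$r\ge\rho(x)$, then $\rho\lesssim r$ on $B$ by Lemma~\ref{lem:rho}(i). In that
case \eqref{telescope}, Lemma~\ref{lem:kernel}(i) with $N=1$, and \eqref{gR}
give $|\cP_rf|\lesssim\sum_k2^{-k}$ on $B$. Hence $\|f\|_{\BMOL}\lesssim1$.

Conversely, let $\|f\|_{\BMOL}\le1$, so that $\|f\|_{\rm BMO}\le2$. The
John--Nirenberg inequality, summed over dyadic annuli, gives
$p_r*|f-f_B|^2(x)\lesssim1$. So $f\in\cM$, and in the decomposition
$$
 f-\cP_rf=(I-\cP_r)(f-f_B)+f_B\,(1-\cP_r1)
$$
the first term has $L^2$ mean $\lesssim1$ on $B$. If $r\ge\rho(x)$, the second
term is $\lesssim1$ because $|f_B|\le1$. If $r<\rho(x)$, then doubling $B$
until its radius reaches $\rho(x)$ shows that
$|f_B|\lesssim1+\log(\rho(x)/r)$. Integrating Lemma~\ref{lem:kernel}(ii) and
using Lemma~\ref{lem:rho}(i), we get $|1-\cP_r1|\lesssim(r/\rho(x))^\delta$
a.e.\ on $B$. The product is again $\lesssim1$, so $\omega_f\lesssim1$.
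\end{proof}

\begin{proof}[Proof of Theorem A]
Write $z_j\to\infty$ if the sequence $z_j\in\HH$ eventually leaves every
compact subset of the open half-space. A function $h\ge0$ satisfies
\eqref{limits} if and only if $h(z_j)\to0$ whenever $z_j\to\infty$. Indeed,
\eqref{limits} says that the supremum of $h$ outside
$$
 K_a=\{(x,r):\ 1/a<r<a,\ B(x,r)\cap B(0,a)\ne\emptyset\}
$$
tends to $0$ as $a\to\infty$. Each $K_a$ is relatively compact in $\HH$, and
each compact subset of $\HH$ lies in some $K_a$.

For fixed $k$ and $y$, the map $(x,r)\mapsto(x+2^kry,2^kr)$ is a homeomorphism
of $\HH$. Therefore
\begin{equation}\label{proper}
 (x_j,r_j)\to\infty\quad\Longrightarrow\quad
 (x_j+2^kr_jy,\,2^kr_j)\to\infty .
\end{equation}

(i) Let $u\in\HCMOL$. By Theorem~B and Lemma~\ref{lem:norm}, $u=\cP_tf$ with
$\|f\|_{\BMOL}\lesssim\sup\omega_f\lesssim\|u\|_{\HMOL}$. If
$(x_j,r_j)\to\infty$, then by \eqref{proper} and dominated convergence,
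$$
 \omega_f(x_j,r_j)\lesssim\sum_{k\ge1}2^{-k}\,\cC_u(x_j,2^kr_j)\to0 .
$$
Thus $f\in\CMOL$.

(ii) Let $f\in\CMOL$. By Lemma~\ref{lem:norm} and Theorem~C, $u=\cP_tf$ is
$\mathbb L$-harmonic and
$\|u\|_{\HMOL}\lesssim\sup\omega_f\lesssim\|f\|_{\BMOL}$. If
$(x_j,r_j)\to\infty$, then by \eqref{proper} and dominated convergence, first
in $y$ and then in $k$,
$$
 \cC_u(x_j,r_j)\lesssim\Omega_f(x_j,r_j)\to0 .
$$
Thus $u\in\HCMOL$.
\end{proof}

\end{document}
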